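\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
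\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\heading}[1]{\bigskip\noindent{\bf\large #1}\par\nopagebreak\medskip\noindent\ignorespaces}

\title{Stability of Casnati--Ekedahl bundles\\ and the Heisenberg construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha:Y\to X$ be a cover of degree $n\ge4$ between smooth complex projective curves. The curve $Y$ embeds canonically in a $\PP^{n-2}$-bundle over $X$, and the minimal resolution of its ideal provides vector bundles $\cF_1,\dots,\cF_{n-3}$ on $X$. The first of them, the bundle of quadrics, is known as the Casnati--Ekedahl bundle.

Bujokas and Patel asked whether $\cF_1$ is stable when $X$ has positive genus and $\alpha$ is a general primitive cover. In this paper we answer their question, for every degree and every number of branch points, and for all the bundles $\cF_i$. We show that they are semistable if $X$ is any elliptic curve, and stable if $X$ is a general curve of genus at least two. The proof realizes covers as fibrewise hyperplane sections of flat families of elliptic normal curves. Our results extend to all syzygies the theorem of Coskun--Larson--Vogt on the Tschirnhausen bundle.
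\end{abstract}

\section{Introduction}

\heading{Background and the question}
This paper is about the vector bundles which govern the equations of a branched cover of curves. Let $\alpha:Y\to X$ be a finite morphism of degree $n\ge4$ between smooth connected complex projective curves. We write $h$ for the genus of $X$ and $b$ for the degree of the ramification divisor, which is an even number. The \textbf{Tschirnhausen bundle} $\cE=(\alpha_*\oo_Y/\oo_X)^\vee$ has rank $n-1$ and degree $b/2$. Casnati and Ekedahl \cite{CE}, extending work of Schreyer \cite{Sch} over $\PP^1$, embed $Y$ in the projective bundle $p:\PP(\cE)\to X$ and find a resolution
\begin{equation}\label{eq-resolution}
0\to p^*\det\cE(-n)\to p^*\cF_{n-3}(2-n)\to\dots\to p^*\cF_1(-2)\to\oo_{\PP(\cE)}\to\oo_Y\to0,
\end{equation}
which is minimal on each fibre. We call $\cF_i=\cF_i(\alpha)$ the $i$-th \textbf{syzygy bundle}. Its rank and slope are
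\begin{equation}\label{eq-numerics}
\beta_i=\frac{i(n-2-i)}{n-1}\binom{n}{i+1}\quad\text{and}\quad\mu(\cF_i)=\frac{(i+1)b}{2n}.
\end{equation}

The cover $\alpha$ is \textbf{primitive} if it factors through no non-trivial \'etale cover of $X$. For $b>0$, primitive covers of $X$ form an irreducible family $\cH_{n,b}(X)$, so that it makes sense to ask what $\cE$ and $\cF_i$ look like for a general one.

For the Tschirnhausen bundle the answer is known. Deopurkar--Patel \cite{DP} treat covers with many branch points, and Coskun--Larson--Vogt \cite{CLV} prove, with no condition on $b$, that $\cE$ is semistable for a general primitive cover if $h=1$, and stable if $h\ge2$. See \cite{CLVsurvey} for a survey.

Much less is known about the syzygy bundles. Kanev \cite{Kanev} studies covers of degree at most five, where there are explicit structure theorems. Over $\PP^1$, Bujokas--Patel \cite{BP1} show that $\cF_1$ is balanced for a general cover of large genus, while Bopp--Hoff \cite{BH} find that it may be unbalanced in small genus. Castryck--Vermeulen--Zhao \cite{CVZ} relate the $\cF_i$ to representations of the symmetric group. For bases of positive genus, Bujokas and Patel pose the following problem in their work on complete families of covers \cite[Question 4.1]{BP2}.

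\medskip
\noindent{\bf Question.} {\it Is the bundle $\cF_1$ stable for a general primitive branched cover between curves of genus at least one?}
\medskip

When $h=1$ one can only hope for semistability, because a stable bundle on an elliptic curve has coprime rank and degree \cite{Atiyah}, and this never happens for $\cF_1$ if $n\ge6$ (Remark \ref{remark-coprime}). With this proviso, Theorems A and B below give an affirmative answer.

\heading{Syzygy bundles over an elliptic curve}
The syzygies of a projectively normal curve are the same as those of any of its hyperplane sections \cite{Green}. We use this in families. Let $F\subset\PP^{n-1}$ be an elliptic normal curve. The group $F[n]$ acts on $\PP^{n-1}$ through the Heisenberg group, hence every homomorphism $\pi_1(X)\to F[n]$ defines a flat family $S\to X$ of elliptic normal curves. A smooth hyperplane section of $S$ is a primitive cover of $X$, and its syzygy bundles are those of $S$, which are projectively flat with finite monodromy. This is what we call the Heisenberg construction, see Section \ref{section-construction}. If $X$ is elliptic then $S$ is an abelian surface, and it turns out that every value of $b$ occurs.

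\medskip
{\bf Theorem A} (Theorem \ref{th-elliptic}). {\it Let $X$ be any elliptic curve, $n\ge4$ and $b\ge2$ even. For a general cover in $\cH_{n,b}(X)$, the bundles $\cF_1,\dots,\cF_{n-3}$ are semistable.}

\heading{Syzygy bundles over a general curve}
When $h\ge2$ we follow \cite{CLV} in degenerating the base to a reducible curve. All the branch points go to an elliptic component, where we use the Heisenberg construction, and the cover is \'etale over the other component. The new difficulty is that the restrictions of $\cF_i$ to both components are far from stable, and we have to prevent their subbundles from matching at the node. We choose the node so that the fibre over it is close to a coset of a cyclic subgroup of $F$. One generator of the Heisenberg group then behaves like an $n$-cycle, the other component contributes a transposition, and together they act irreducibly on the syzygies.

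\medskip
{\bf Theorem B} (Theorem \ref{th-general}). {\it Let $X$ be a general curve of genus $h\ge2$, $n\ge4$ and $b\ge2$ even. For a general cover in $\cH_{n,b}(X)$, the bundles $\cF_1,\dots,\cF_{n-3}$ are stable.}

\heading{Syzygy bundles over an arbitrary curve}
The same ingredients say something about every base curve, at the price of a condition on $b$.

\medskip
{\bf Theorem C} (Theorem \ref{th-arbitrary}). {\it Let $X$ be any curve of genus $h\ge2$, $n\ge4$ and $b\ge2$ even. For a general cover in $\cH_{n,b}(X)$, the bundles $\cF_1,\dots,\cF_{n-3}$ are semistable if $b>2n(2h-1)$, and stable if $2n$ divides $b$.}

\heading{Further questions}
We do not know whether Theorem B holds for every curve of genus at least two. It would also be interesting to treat the bundles which \cite{CVZ} attach to the remaining irreducible representations of the symmetric group. Our method relies on the fact that the $\cF_i$ do not see the hyperplane, and it does not seem to reach those.

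\section{Syzygy bundles of branched covers}\label{section-preliminaries}

We fix integers $n\ge4$ and $1\le i\le n-3$ for the rest of the paper. Projective bundles parametrize one-dimensional quotients. Unless we say otherwise, curves are smooth, connected and projective over $\C$.

\subsection{Gorenstein covers}

Given a vector space $V$ and a graded $\Sym V$-module $R$, the Koszul homology $K_{p,q}(R,V)$ is the middle homology of
$$\Lambda^{p+1}V\otimes R_{q-1}\to\Lambda^pV\otimes R_q\to\Lambda^{p-1}V\otimes R_{q+1}.$$
We use the same notation for vector bundles. Let $\alpha:Y\to X$ be a finite flat morphism of degree $n$ with Gorenstein fibres, where $X$ is a reduced scheme, and let $\omega_\alpha$ be its dualizing line bundle. We set
$$\cE_\alpha:=\ker(\tr:\alpha_*\omega_\alpha\to\oo_X)\quad\text{and}\quad R_\alpha:=\oo_X\oplus\cE_\alpha\oplus\bigoplus_{m\ge2}\alpha_*\omega_\alpha^m.$$
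Both commute with base change, and by duality $\cE_\alpha$ is the Tschirnhausen bundle. When $X$ is a point and $Y=D$, we write $V_D$ and $R_D$ instead.

\begin{theorem}[Theorem 2.1 in \cite{CE}]\label{th-CE}
Let $D$ be a finite Gorenstein scheme of length $n$. Then $V_D$ embeds $D$ in $\PP^{n-2}$ with homogeneous coordinate ring $R_D$. The only non-zero groups $K_{p,q}(R_D,V_D)$ are $K_{0,0}$ and $K_{n-2,2}$, of dimension one, and $K_{p,1}$ for $1\le p\le n-3$, of dimension $\beta_p$.
\end{theorem}

\begin{definition}
The $i$-th \textbf{syzygy bundle} of $\alpha$ is $\cF_i(\alpha):=K_{i,1}(R_\alpha,\cE_\alpha)$.
\end{definition}

In the complex which defines $\cF_i(\alpha)$, the first map is the inclusion of a subbundle. By Theorem \ref{th-CE} the second one has constant rank. Thus $\cF_i(\alpha)$ is a vector bundle of rank $\beta_i$ whose formation commutes with base change. It is the bundle appearing in (\ref{eq-resolution}), since that resolution is minimal on each fibre.

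\subsection{The action of the symmetric group}

If $D$ is reduced, then $V_D$ is the space of functions on $D$ with sum zero, and the pieces of $R_D$ of degree at least two are equal to the space $P$ of all functions. The symmetric group $\fS(D)$ of the set $D$ acts on
$$U_D:=K_{i,1}(R_D,V_D).$$
If $\alpha$ is \'etale and $D$ is one of its fibres, $\cF_i(\alpha)$ is the flat bundle defined by the monodromy of $\alpha$ and this representation. The next result is in \cite{CVZ}, and we include a short proof.

\begin{proposition}\label{prop-specht}
The representation $U_D$ of $\fS(D)$ is irreducible, with partition $(n-i-1,2,1^{i-1})$.
\end{proposition}
\begin{proof}
By Theorem \ref{th-CE}, $U_D$ is the only homology of the Koszul complex in total degree $i+1$. Take its Euler characteristic in the representation ring and use $V_D=P-1$. We get
\begin{align*}
U_D&=V_D\otimes\Lambda^iV_D-\Lambda^{i+1}V_D-P\otimes\sum_{j\ge2}(-1)^j\Lambda^{i+1-j}V_D\\
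&=P\otimes\sum_{k\ge0}(-1)^k\Lambda^{i-k}V_D-\Lambda^iV_D-\Lambda^{i+1}V_D.
\end{align*}
Tensoring by $P$ is the same as restricting to $\fS_{n-1}$ and inducing back. The restriction of $V_D$ is $V'+1$, where $V'$ is the standard representation of $\fS_{n-1}$, so the alternating sum restricts to $\Lambda^iV'$. Hence
$$U_D=\Ind\Lambda^iV'-\Lambda^iV_D-\Lambda^{i+1}V_D.$$
The partition of $\Lambda^iV'$ is $(n-1-i,1^i)$. By the branching rule, $\Ind\Lambda^iV'$ is the sum of the representations with partitions $(n-i,1^i)$, $(n-i-1,1^{i+1})$ and $(n-i-1,2,1^{i-1})$. The first two are $\Lambda^iV_D$ and $\Lambda^{i+1}V_D$.
\end{proof}

\subsection{Hurwitz spaces and stability}\label{section-hurwitz}

Let $b>0$ be even. We denote by $\cH_{n,b}(X)$ the moduli stack of primitive covers of a curve $X$ which have degree $n$, smooth source and ramification divisor of degree $b$. The ramification need not be simple. Letting $X$ vary gives a stack $\cH_{n,b,h}$, which is smooth over the moduli stack of curves of genus $h$.

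Every cover can be deformed, with $X$ fixed, to a simply branched one by perturbing the local equation $x=y^e$ at each ramification point. By Gabai--Kazez \cite{GK}, primitive simply branched covers with given $n$ and $b$ form a connected family. Therefore $\cH_{n,b}(X)$ and $\cH_{n,b,h}$ are irreducible.

Semistability and stability are open conditions in families of vector bundles. Consequently, in order to show that $\cF_i$ is (semi)stable for a general member of one of these stacks, it is enough to find one member for which it is so. This member may be defined over any algebraically closed extension of $\C$, and it may depend on $i$.

We will recognize semistable bundles by means of the following standard fact.

\begin{lemma}\label{lemma-flat}
Let $q:X'\to X$ be a connected finite \'etale cover of curves and $\cV$ a vector bundle on $X$. Assume that $q^*\cV\cong N\otimes U$ for a line bundle $N$ and a vector space $U$. Then $\cV$ is semistable, and every subbundle of $\cV$ with slope $\mu(\cV)$ pulls back to $N\otimes U'$ for some subspace $U'\subset U$.
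\end{lemma}
\begin{proof}
A subbundle $\cG\subset\cV$ provides a subbundle $N^{-1}\otimes q^*\cG$ of $\oo\otimes U$, that is, a map from $X'$ to a Grassmannian of $U$. The tautological subbundle has non-positive degree on $X'$, and it has degree zero only if this map is constant.
\end{proof}

\section{The Heisenberg construction}\label{section-construction}

\subsection{Hyperplane sections of an elliptic normal curve}

Let $F$ be an elliptic curve, $M$ a line bundle of degree $n$ on $F$ and $\theta$ a non-zero holomorphic $1$-form. Set
$$V:=H^0(F,M),\qquad R_F:=\bigoplus_{m\ge0}H^0(F,M^m)\quad\text{and}\quad U:=K_{i,1}(R_F,V).$$
We write $e(x):=\exp(2\pi\sqrt{-1}\,x)$ and $\zeta:=e(1/n)$. By the theory of theta groups \cite{Mumford}, there are automorphisms $A$ and $B$ of $M$, covering the translations by a basis of $F[n]$, and a basis $(v_j)_{j\in\Z/n\Z}$ of $V$ such that
\begin{equation}\label{eq-heisenberg}
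Av_j=\zeta^jv_j\quad\text{and}\quad Bv_j=v_{j+1}.
\end{equation}
These automorphisms act on $R_F$ and on $U$. They also extend the translation action of $F[n]$ on $F$ to an action on $\PP(V)$.

Given a non-zero $v\in V$, let $D_v\subset F$ be its divisor. Adjunction provides an isomorphism
\begin{equation}\label{eq-residue}
M|_{D_v}\xrightarrow{\sim}\omega_{D_v};\quad u\mapsto\Res(u\theta/v).
\end{equation}
The following is an instance of the hyperplane section principle of \cite{Green}.

\begin{lemma}\label{lemma-hyperplane}
The map (\ref{eq-residue}) induces isomorphisms $R_F/vR_F\cong R_{D_v}$ and $U\cong K_{i,1}(R_{D_v},V_{D_v})$.
\end{lemma}
\begin{proof}
The restriction map $H^0(F,M^m)\to H^0(D_v,M^m|_{D_v})$ has kernel $vH^0(F,M^{m-1})$. It is surjective for $m\ge2$, because $H^1(F,M^{m-1})=0$. For $m=1$ its image has dimension $n-1$ and is contained in $V_{D_v}$ by the residue theorem, so it is equal to $V_{D_v}$. This proves the first claim.

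Choose a complement of $\C v$ in $V$. The complex $\Lambda^\bullet V\otimes R_F$ is the cone of multiplication by $v$ on the Koszul complex of the complement. Since $v$ is not a zero divisor, the natural projection
$$\Lambda^\bullet V\otimes R_F\to\Lambda^\bullet(V/\C v)\otimes R_F/vR_F$$
is a quasi-isomorphism.
\end{proof}

Thus, whenever $D_v$ is reduced, the group $\fS(D_v)$ acts on the fixed vector space $U$. We need to compare this action with that of $A$.

\begin{proposition}\label{prop-irreducible}
There is a Euclidean neighbourhood $\Omega$ of $v_0$ in $V$ with the following property. For each $v\in\Omega$ the divisor $D_v$ is reduced, and there is a transposition $\sigma\in\fS(D_v)$ such that no non-zero proper subspace of $U$ is invariant under both $A$ and $\sigma$.
\end{proposition}
\begin{proof}
Since $Av_0=v_0$, the divisor $D_{v_0}$ is preserved by a translation of order $n$. It is effective of degree $n$, hence it is reduced and consists of a single orbit. The automorphism $A$ fixes $v_0$, and the translation fixes $\theta$, so (\ref{eq-residue}) is equivariant. It follows that $A$ acts on $U\cong U_{D_{v_0}}$ as an $n$-cycle in $\fS(D_{v_0})$. Let $\sigma$ exchange two consecutive points of this cycle. The cycle and $\sigma$ generate $\fS(D_{v_0})$, so the claim holds for $v=v_0$ by Proposition \ref{prop-specht}.

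For $v$ close to $v_0$, the points of $D_v$ are distinct and depend continuously on $v$. The same is true of the isomorphism in Lemma \ref{lemma-hyperplane}, and hence of the operator on $U$ which transposes the two corresponding points. Since Grassmannians are compact, the pairs of operators having a common non-zero proper invariant subspace form a closed set. The proposition follows.
\end{proof}

\subsection{Flat families of elliptic normal curves}\label{section-families}

Let $X$ be a curve of any genus with universal cover $\widetilde X$. A homomorphism $\rho:\pi_1(X)\to F[n]$ determines flat fibre bundles
$$S:=\widetilde X\times_\rho F\ \subset\ \widetilde X\times_\rho\PP(V)$$
over $X$. We call $\pi:S\to X$ the projection. The form $\theta$ is translation invariant, so it trivializes $\omega_{S/X}$.

\begin{definition}
A \textbf{Heisenberg datum} of degree $d$ on $X$ consists of a homomorphism $\rho$ as above, a vector bundle $W$ of rank $n$ and degree $d$, and an isomorphism $\PP(W)\cong\widetilde X\times_\rho\PP(V)$ over $X$.
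\end{definition}

Fix such a datum with $d>0$. Let $H$ be the restriction of $\oo_{\PP(W)}(1)$ to $S$, so that $\pi_*H=W$, and define
$$\cU:=K_{i,1}\Big(\bigoplus_{m\ge0}\pi_*H^m,\,W\Big).$$
Let $q:X'\to X$ be the \'etale Galois cover corresponding to $\ker\rho$. There is a line bundle $N$ on $X'$ such that
\begin{equation}\label{eq-pullback}
q^*W\cong N\otimes V,\qquad (S,H)\times_XX'\cong(X'\times F,N\boxtimes M)\quad\text{and}\quad q^*\cU\cong N^{i+1}\otimes U.
\end{equation}
Comparing degrees gives $\deg N=(d/n)\deg q$. Hence $H$ is ample and
$$H^2=\frac{2n\deg N}{\deg q}=2d.$$

\begin{proposition}\label{prop-construction}
Let $s\in H^0(X,W)=H^0(S,H)$ be a non-zero section whose divisor $Y\subset S$ is smooth. Then $\alpha:=\pi|_Y$ belongs to $\cH_{n,2d}(X)$, and $\cF_i(\alpha)\cong\cU$. In particular, $\cF_i(\alpha)$ is semistable of slope $(i+1)d/n$.
\end{proposition}
\begin{proof}
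Being smooth and ample, $Y$ is irreducible. It has intersection number $n$ with the fibres of $\pi$, so it is not a fibre and $\alpha$ is finite of degree $n$. By adjunction $\omega_\alpha\cong H|_Y$, which has degree $H^2=2d$.

The map $\pi_1(Y)\to\pi_1(S)$ is surjective by the Lefschetz hyperplane theorem, and $\pi_1(S)\to\pi_1(X)$ is surjective because $\pi$ has connected fibres. Therefore $\alpha$ is primitive.

The adjunction isomorphism gives a map of graded algebras $\bigoplus_m\pi_*H^m\to R_\alpha$. Over a point $x\in X$ it is the map of Lemma \ref{lemma-hyperplane} for $v=s(x)$. The induced map of vector bundles $\cU\to\cF_i(\alpha)$ is thus an isomorphism on every fibre. The last statement follows from (\ref{eq-pullback}) and Lemma \ref{lemma-flat}.
\end{proof}

\section{Syzygy bundles when the base is an elliptic curve}\label{section-elliptic}

Throughout this section $X=\C/(\Z+\tau\Z)$, with $\operatorname{Im}\tau>0$, and $d$ is a positive integer.

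\subsection{An explicit Heisenberg datum}

We use the classical description of semihomogeneous bundles by factors of automorphy, see \cite{Oda,Mukai}. Set $c(z):=e\big(-d(\tau+2z)/2n\big)$ and consider the automorphisms of $\C\times V$ given by
\begin{equation}\label{eq-automorphy}
(z,v)\mapsto(z+1,Av)\quad\text{and}\quad(z,v)\mapsto(z+\tau,c(z)B^{-d}v).
\end{equation}
They commute, since $c(z+1)=\zeta^{-d}c(z)$ and $AB^{-d}=\zeta^{-d}B^{-d}A$. Let $W$ be the quotient, which is a vector bundle of rank $n$ on $X$. Up to constants, the factors of automorphy of $\det W$ are $1$ and $e(-d(\tau+2z)/2)$, so $W$ has degree $d$. By construction $W$ is part of a Heisenberg datum. The image of $\rho$ is generated by the translations underlying $A$ and $B^d$, and therefore
\begin{equation}\label{eq-degrees}
\deg q=\frac{n^2}{\gcd(n,d)}\quad\text{and}\quad\deg N=\frac{nd}{\gcd(n,d)}\ge n.
\end{equation}

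Sections of $W$ are holomorphic maps $\C\to V$ whose graph is preserved by (\ref{eq-automorphy}). One of them is
\begin{equation}\label{eq-theta}
f(z):=\sum_{m\in\Z}e\Big(\frac{d(m^2\tau+2mz)}{2n}\Big)\,v_{dm}.
\end{equation}
Indeed, $f(z+1)=Af(z)$ by (\ref{eq-heisenberg}), and the identity
$$m^2\tau+2m(z+\tau)=(m+1)^2\tau+2(m+1)z-(\tau+2z)$$
shows that $f(z+\tau)=c(z)B^{-d}f(z)$.

\begin{lemma}\label{lemma-smooth}
If $F$ is not isogenous to $X$, a general section of $H$ has smooth divisor.
\end{lemma}
\begin{proof}
The surface $S$ is the quotient of $X'\times F$ by a finite group of translations, so it is an abelian surface. An ample line bundle on an abelian surface has a smooth general divisor unless it has degree one on some elliptic curve. This follows from \cite[\S4.1]{BL} for type $(d_1,d_2)$ with $d_1\ge2$, from \cite[\S10.1]{BL} for type $(1,d_2)$ with $d_2\ge2$, and from \cite[\S11.8]{BL} for principal polarizations.

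Since $X'$ and $F$ are not isogenous, every elliptic curve in $S$ is either a fibre of $\pi$ or the image of $X'\times\{y\}$ for some $y\in F$. On a fibre, $H$ has degree $n$. The Galois group of $q$ acts freely on $F$, so $X'\times\{y\}$ embeds in $S$, and the degree of $H$ on it is $\deg N$. By (\ref{eq-degrees}), both numbers are at least $4$.
\end{proof}

We obtain:

\begin{theorem}\label{th-elliptic}
Let $X$ be an elliptic curve and $b\ge2$ an even number. For a general $\alpha\in\cH_{n,b}(X)$, the bundle $\cF_i(\alpha)$ is semistable.
\end{theorem}
\begin{proof}
Take $d=b/2$ and an elliptic curve $F$ which is not isogenous to $X$. Lemma \ref{lemma-smooth} and Proposition \ref{prop-construction} provide one cover with this property, which is enough by Section \ref{section-hurwitz}.
\end{proof}

\begin{remark}\label{remark-coprime}
A semistable bundle on an elliptic curve is stable exactly when its rank and degree are coprime \cite{Atiyah}, so Theorem \ref{th-elliptic} and (\ref{eq-numerics}) also decide when $\cF_i$ is stable. For example, $\cF_1$ has rank $n(n-3)/2$ and degree $(n-3)b/2$. For a general cover it is stable if $n=4$ and $4\nmid b$, or if $n=5$ and $5\nmid b$. In all other cases it is strictly semistable.
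\end{remark}

\subsection{Subbundles at a well-chosen point}

For bases of higher genus we need some control on the subbundles of $\cF_i$ with maximal slope.

\begin{proposition}\label{prop-good-cover}
For each even $b\ge2$ there exist an elliptic curve $X_1$, a cover $\alpha_1\in\cH_{n,b}(X_1)$, a point $x_1\in X_1$ with reduced fibre $D$ and a transposition $\sigma\in\fS(D)$ such that:
\begin{enumerate}
\item The bundle $\cF_i(\alpha_1)$ is semistable.
\item If $\cG\subset\cF_i(\alpha_1)$ is a non-zero proper subbundle of the same slope, the subspace $\cG_{x_1}\subset U_D$ is not invariant under $\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $F$, let $\Omega$ be an open set as in Proposition \ref{prop-irreducible}, and set $d=b/2$. By (\ref{eq-theta}), $f(0)$ tends to $v_0$ as $\operatorname{Im}\tau\to\infty$. Only countably many values of $\tau$ give a curve isogenous to $F$. Hence we may choose $\tau$ so that $f(0)\in\Omega$ and $X_1:=\C/(\Z+\tau\Z)$ is not isogenous to $F$.

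By Lemma \ref{lemma-smooth} there are sections $s$ of $W$ with smooth divisor arbitrarily close to $f$. Pick one with $v:=s(0)\in\Omega$. Let $\alpha_1$ be the corresponding cover and $x_1$ the origin, so that $D=D_v$, and let $\sigma$ be given by Proposition \ref{prop-irreducible}. Statement (1) is Proposition \ref{prop-construction}.

The pullback of $\cF_i(\alpha_1)\cong\cU$ to $\C$ is $\C\times U$, and the translation by $1$ lifts to $(z,u)\mapsto(z+1,Au)$. This trivialization differs by a scalar function from one obtained from (\ref{eq-pullback}) by trivializing $N$. By Lemma \ref{lemma-flat}, a subbundle $\cG$ as in (2) pulls back to $\C\times U'$ for a non-zero proper subspace $U'=\cG_{x_1}$. Since $\C\times U'$ descends to $X_1$, we have $AU'=U'$. By the choice of $\sigma$, the subspace $U'$ is not $\sigma$-invariant.
\end{proof}

\section{Syzygy bundles when the base is general}\label{section-general}

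\subsection{Covers of reducible curves}

Let $X_0$ be the nodal curve obtained from curves $X_1$ and $X_2$ by identifying points $x_1\in X_1$ and $x_2\in X_2$. A \textbf{smoothing} of $X_0$ is a flat projective scheme $\cX$ over $\C[[t]]$ with regular total space, special fibre $X_0$ and smooth generic fibre. We denote its geometric generic fibre by $X_{\bar\eta}$.

Let $\alpha_j:Y_j\to X_j$, for $j=1,2$, be covers of degree $n$ which are unramified over $x_j$ and have ramification divisors of degree $b_j$. We assume that $Y_2$ is smooth, but not that it is connected. A bijection between the fibres over $x_1$ and $x_2$ glues $\alpha_1$ and $\alpha_2$ into a cover $\alpha_0:Y_0\to X_0$, which is \'etale over the node.

\begin{lemma}\label{lemma-smoothing}
Assume that $\alpha_1$ is primitive. For every smoothing $\cX$, the cover $\alpha_0$ extends to a finite flat Gorenstein cover $\cY\to\cX$ whose geometric generic fibre belongs to $\cH_{n,b_1+b_2}(X_{\bar\eta})$.
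\end{lemma}
\begin{proof}
We lift $\alpha_0$ to each infinitesimal neighbourhood of $X_0$. The lift exists and is unique where $\alpha_0$ is \'etale, in particular over the node. At a ramification point we lift the local equation $x=y^e$, and uniqueness on the \'etale locus lets us glue. By Grothendieck's existence theorem we get a finite flat cover $\cY\to\cX$. It is \'etale near the nodes of $Y_0$, and $\cY$ is smooth over $\C[[t]]$ at the other points of $Y_0$. Thus its generic fibre is smooth and the cover is Gorenstein. The generic fibre is geometrically connected because $Y_0$ is reduced and connected, and the dualizing bundle of the cover has degree $b_1+b_2$.

It is left to prove primitivity. Suppose that, after a finite extension of $\C[[t]]$, the generic fibre factors through an \'etale cover $Z$ of the generic fibre of $\cX$. The base changes $\cX'$ and $\cY'$ are normal. Let $\cZ$ be the normalization of $\cX'$ in $Z$, so that we have finite surjections $\cY'\to\cZ\to\cX'$. The second map is \'etale over the generic fibre, and also over the open set where $\cY'\to\cX'$ is \'etale. This leaves out finitely many regular points of $\cX'$, so it is \'etale everywhere by purity of the branch locus. Then $\cZ|_{X_1}$ is an \'etale cover of $X_1$ onto which $Y_1$ surjects. As $\alpha_1$ is primitive, it has degree one.
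\end{proof}

The next lemma is a well-known form of the openness of stability on reducible curves, see \cite{Teixidor,CLV}.

\begin{lemma}\label{lemma-limit}
Let $\cV$ be a vector bundle on a smoothing $\cX$ whose restrictions $\cV_1$ and $\cV_2$ to $X_1$ and $X_2$ are semistable. If $\cV|_{X_{\bar\eta}}$ is not stable, there are non-zero proper subbundles $\cG_j\subset\cV_j$, with $\mu(\cG_j)=\mu(\cV_j)$, which have the same fibre at the node.
\end{lemma}
\begin{proof}
The slope of $\cV|_{X_{\bar\eta}}$ is $\mu:=\mu(\cV_1)+\mu(\cV_2)$. Let $\cG$ be a subbundle of it with rank $0<r<\rk\cV$ and $\deg\cG\ge r\mu$. It is defined after a finite extension of $\C[[t]]$, and we call $\cX'$ the corresponding base change, which is normal. We regard $\cG$ as a section of the Grassmann bundle $\Gr(r,\cV)$ over the generic fibre of $\cX'$, and we let $\cZ$ be the closure of this section. Then $\cZ$ is flat over the base, and $\cZ\to\cX'$ is projective and an isomorphism away from finitely many points.

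The special fibre of $\cZ$ has two components of multiplicity one mapping isomorphically to $X_1$ and $X_2$. They define subbundles $\cG_j\subset\cV_j$ of rank $r$. Any other component is a curve in a fibre of the Grassmann bundle, and the tautological subbundle has negative degree on it. Since degrees are constant in flat families,
$$r\mu\le\deg\cG\le\deg\cG_1+\deg\cG_2\le r\mu(\cV_1)+r\mu(\cV_2)=r\mu.$$
Equality holds throughout. Hence $\mu(\cG_j)=\mu(\cV_j)$ and there are no other components. The map $\cZ\to\cX'$ is then finite and birational, so it is an isomorphism, and $\cG_1$ and $\cG_2$ are restrictions of one subbundle on $\cX'$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th-general}
Let $h\ge2$ and let $b\ge2$ be even. For a general $\alpha\in\cH_{n,b,h}$, the bundle $\cF_i(\alpha)$ is stable.
\end{theorem}
\begin{proof}
Take $X_1$, $\alpha_1$, $x_1$, $D$ and $\sigma$ as in Proposition \ref{prop-good-cover}. Let $X_2$ be any curve of genus $h-1\ge1$ with a point $x_2$, and choose a surjection $\pi_1(X_2,x_2)\to\{1,\sigma\}$. This defines an \'etale cover $\alpha_2:Y_2\to X_2$ of degree $n$ whose fibre over $x_2$ is $D$.

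The bundle $\cF_i(\alpha_2)$ is flat, with fibre $U_D$ at $x_2$ and monodromy generated by $\sigma$. It becomes trivial on a double cover. By Lemma \ref{lemma-flat} it is semistable, and the fibre at $x_2$ of any of its subbundles of degree zero is $\sigma$-invariant.

Glue $\alpha_1$ and $\alpha_2$ by the identity of $D$, and choose a smoothing $\cX$ of $X_0$. Lemma \ref{lemma-smoothing} provides a cover $\cY\to\cX$ whose geometric generic fibre $\alpha_{\bar\eta}$ is a point of $\cH_{n,b,h}$. The $i$-th syzygy bundle of $\cY\to\cX$ restricts to $\cF_i(\alpha_j)$ on $X_j$, and its fibre at the node is $U_D$.

If $\cF_i(\alpha_{\bar\eta})$ were not stable, Lemma \ref{lemma-limit} would give non-zero proper subbundles $\cG_j\subset\cF_i(\alpha_j)$ of maximal slope with a common fibre $U'\subset U_D$. The subspace $U'$ would be $\sigma$-invariant because it is the fibre of $\cG_2$, and this contradicts Proposition \ref{prop-good-cover}(2). Thus $\cF_i(\alpha_{\bar\eta})$ is stable, and we conclude by Section \ref{section-hurwitz}.
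\end{proof}

\section{Syzygy bundles when the base is arbitrary}\label{section-arbitrary}

Finally we fix any curve $X$ of genus $h\ge2$.

\begin{lemma}\label{lemma-existence}
There is a Heisenberg datum of degree $d$ on $X$ for every $d>0$.
\end{lemma}
\begin{proof}
Collapsing all handles but one gives a continuous map of degree one from $X$ to an elliptic curve. Let $\rho$ be the pullback of the homomorphism used in Section \ref{section-elliptic} for this $d$. The bundle $\widetilde X\times_\rho\PP(V)$ is of the form $\PP(W)$, as is every projective bundle on a curve. The residue of $\deg W$ modulo $n$ is a topological invariant of $\PP(W)$ and is preserved by pullback under maps of degree one, so it is equal to that of $d$. After tensoring $W$ by a line bundle, its degree is $d$.
\end{proof}

In the second part of the following theorem we attach elliptic normal curves to a cover, a device used over $\PP^1$ by Bujokas--Patel \cite{BP1}.

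\begin{theorem}\label{th-arbitrary}
Let $b\ge2$ be even and let $\alpha\in\cH_{n,b}(X)$ be general.
\begin{enumerate}
\item If $b>2n(2h-1)$, then $\cF_i(\alpha)$ is semistable.
\item If $2n$ divides $b$, then $\cF_i(\alpha)$ is stable.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), take a Heisenberg datum of degree $d=b/2$. By (\ref{eq-pullback}) and Lemma \ref{lemma-flat}, $W$ is semistable. Its slope is greater than $2h-1$, so it is globally generated, and so is $H$. By Bertini's theorem a general section has smooth divisor, and Proposition \ref{prop-construction} applies.

For (2), write $b=2nk$. Let $X_1=\PP^1$, and consider the Heisenberg datum with trivial $\rho$ and $W=\oo(k)\otimes V$, which has degree $nk$. Again $H$ is globally generated, so Proposition \ref{prop-construction} gives a cover $\alpha_1\in\cH_{n,b}(\PP^1)$ for which $\cF_i(\alpha_1)$ is semistable.

Let $X_2=X$. Since $h\ge2$, the group $\pi_1(X)$ surjects onto a free group of rank two, and hence onto $\fS_n$. Let $\alpha_2$ be the corresponding \'etale cover of degree $n$. The bundle $\cF_i(\alpha_2)$ becomes trivial on the Galois closure. By Lemma \ref{lemma-flat} it is semistable, and its subbundles of degree zero come from $\fS_n$-invariant subspaces of a fibre. It is therefore stable by Proposition \ref{prop-specht}.

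Glue $\alpha_1$ and $\alpha_2$ along unramified fibres, and let $\cX$ be the blow-up of $X\times\Spec\C[[t]]$ at the point $x_2$ of the special fibre. This is a smoothing of $X_0$ whose generic fibre is a base change of $X$. Lemma \ref{lemma-smoothing} provides a point $\alpha_{\bar\eta}$ of $\cH_{n,b}(X)$. As $\cF_i(\alpha_2)$ has no non-zero proper subbundle of the same slope, $\cF_i(\alpha_{\bar\eta})$ is stable by Lemma \ref{lemma-limit}.

In both cases the result follows from Section \ref{section-hurwitz}.
\end{proof}

\end{document}
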